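\documentclass{amsproc}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Id{\mathbf{1}}
\newcommand{\autBfs}{\Aut^{f.s.}_{\mathcal{B}}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\card}[1]{\left\lvert#1\right\rvert}
\newcommand{\qedcited}{\hfill \ensuremath{\triangle}}

\begin{document}

\title[Amenability of Bounded Automata Groups]{A Direct Proof of Amenability for Bounded Automata Groups on Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that the group of bounded activity automata with
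  local permutations in a group $P$ is amenable whenever $P$ is. The alphabet
  may be infinite. The proof writes down almost invariant vectors in the
  regular representation and uses only basic facts about amenable groups.
  It recovers a theorem of Reinke and removes its hypothesis that $P$ acts
  recurrently on the alphabet.
\end{abstract}

\maketitle

\section{Introduction}
Automata of bounded activity, introduced by Sidki~\cite{sidki2000}, generate
some of the best known amenable groups that are not elementary amenable, among
them the Grigorchuk group and the basilica group. Bartholdi and
Vir\'ag~\cite{BV} proved amenability of the latter using random walks.
Bartholdi, Kaimanovich and Nekrashevych~\cite{BKN} treated all bounded automata
on finite alphabets by an entropy estimate. Juschenko, Nekrashevych and de la
Salle~\cite{JNS} then derived this result from a general criterion for groups
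of homeomorphisms with recurrent orbital Schreier graphs.

Infinite alphabets arise from iterated monodromy groups of entire
functions~\cite{Reinkeentire}. For a permutation group $P$ of an alphabet $X$,
let $\autBfs(X^*;P)$ be the group of finite state automorphisms of the tree
$X^*$ that have bounded activity and whose local permutations lie in $P$.
Reinke~\cite[Theorem~2]{Reinke} proved that for countably infinite $X$ this
group is amenable, provided that $P$ is amenable and its action on $X$ is
recurrent. His proof uses electrical networks to carry recurrence from $X$ to
the finite levels and then to the space of ends, shows that the groups of germs
are amenable, and applies the criterion of~\cite{JNS}.

We prove the following stronger statement without any of these steps.

\begin{theorem}\label{thm:intro}
  Let $X$ be a nonempty set and let $P$ be an amenable subgroup of $\Sym(X)$.
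  Then $\autBfs(X^*;P)$ is amenable.
\end{theorem}

Reinke asks in~\cite[Section~5]{Reinke} whether recurrence can be relaxed to
extensive amenability. Theorem~\ref{thm:intro} shows that no condition on the
action is needed. For example, it applies to the transient action of $\Z^3$ on
itself.

The idea is as follows. A standard reduction leaves two kinds of generators,
rooted and directed, and each kind on its own has almost invariant vectors. To
a word of length $n$ we attach a mixture of these vectors, with weights given
by the length of its final run of equal letters. A generator then causes
$O(n)$ errors, each of size $O(1/n)$, so the sum of their squares tends to
zero. The product of all the mixtures, spread over a F\o lner set of the
group acting on level $n$, is almost invariant under both kinds of generators.

Several ingredients come from earlier work. The structure of bounded automata
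is due to Sidki~\cite{sidki2000}, and its use to reduce to rooted and directed
generators follows~\cite{BKN}. Product vectors were used to prove amenability
by Juschenko and Monod~\cite{JM}, and our estimate of such a vector by a sum of
squares is the one in~\cite[Section~2.3]{JNS}. Our count of the errors is a
finite level form of the bound on boundaries of tail classes
in~\cite{Bondarenko,JNS,Reinke}. Our use of a F\o lner set is related to the
fact that actions of amenable groups are extensively
amenable~\cite[Lemma~2.1]{JMMS}. For other explicit constructions, see
Brieussel's F\o lner sets for alternate directed groups~\cite{Brieussel} and
the work of Saloff-Coste and Zheng on permutational wreath
products~\cite{SZ}. What we add is the construction on a single finite level,
which makes both germs and recurrence unnecessary. We use none of these papers
as a black box: we assume only the criteria of F\o lner and Reiter and the
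usual closure properties of amenable groups.

Section~2 fixes the notation and describes the sections of a bounded automaton.
Section~3 contains the product construction, and Section~4 the proof of
Theorem~\ref{thm:intro}. Section~5 comments on the hypotheses.

\section{Regular trees}
Let $X^*$ be the rooted tree of finite words in $X$, and let $\Id$ be its
identity automorphism. The \emph{section} $g_{|v}$ of $g \in \Aut(X^*)$ at a
word $v$ is defined by $g(vw) = g(v)g_{|v}(w)$. It satisfies
$(gh)_{|v} = g_{|h(v)}h_{|v}$.

\begin{definition}
  The \emph{activity} $\alpha_n(g)$ is the number of $v \in X^n$ with
  $g_{|v} \neq \Id$. For $P \leq \Sym(X)$, the group $\autBfs(X^*;P)$ consists
  of all $g \in \Aut(X^*)$ such that $\sup_n \alpha_n(g) < \infty$, the set of
  sections of $g$ is finite, and each section acts on $X$ by an element of $P$.
  Such a $g$ is \emph{finitary} if $\alpha_n(g) = 0$ for some $n$.
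\end{definition}

From now on we write $G = \autBfs(X^*;P)$. Let $P_n$ be the subgroup of those
$g \in G$ with $\alpha_n(g) = 0$. It acts faithfully on $X^n$. We identify $P$
with $P_1$, whose elements are the \emph{rooted} automorphisms
$xw \mapsto p(x)w$. Let $\rho_n \colon G \to P_n$ be the homomorphism given by
the action on $X^n$.

An element of $G$ has only finitely many nontrivial sections on level $n$.
These sections and its action on $X^n$ determine it, and they can be prescribed
freely. Hence
\begin{equation}\label{eq:wreath}
  G \longrightarrow G \wr_{X^n} P_n
  = \Bigl(\bigoplus_{X^n} G\Bigr) \rtimes P_n, \qquad
  g \longmapsto \bigl((g_{|v})_{v \in X^n}, \rho_n(g)\bigr)
\end{equation}
is an isomorphism onto the restricted wreath product. In the same way
$P_{n+1} \cong P_n \wr_X P$, so all $P_n$ are amenable if $P$ is.

Reading words in blocks of $N$ letters embeds $G$ in $\autBfs((X^N)^*;P_N)$.
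Over the alphabet $X^N$, the elements of $P_N$ are rooted.

\subsection{Bounded automata}
\begin{definition}
  For $x,y \in X$, let $D(x,y)$ be the set of $g \in G$ such that
  \[
    g(x) = y, \qquad g_{|x} = g, \qquad g_{|z} \in P
    \ \text{ for all letters } z \neq x.
  \]
  We call $g \in G$ \emph{basic} if it is rooted or lies in some $D(x,y)$.
\end{definition}

Thus $g \in D(x,y)$ is directed along the ray $xxx\cdots$, and acts by
\begin{equation}\label{eq:directed}
  g(x^j) = y^j, \qquad g(x^j z w) = y^j\, g(z)\, g_{|z}(w)
  \qquad (j \geq 0,\ z \in X \setminus \{x\},\ w \in X^*).
\end{equation}

\begin{lemma}\label{lem:directed}
  We have $D(y,z)D(x,y) \subset D(x,z)$ and $D(x,y)^{-1} = D(y,x)$. The group
  $D(x,x)$ embeds in $P_2$. If $P$ is transitive, then every $D(x,y)$ is
  nonempty.
\end{lemma}
\begin{proof}
  The first claim follows from the product rule for sections.
  By~\eqref{eq:directed}, the homomorphism $\rho_2$ is injective on $D(x,x)$.
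  If $p \in P$ maps $x$ to $y$, then $x^j \mapsto y^j$,
  $x^jzw \mapsto y^jp(z)w$ for $z \neq x$ defines an element of $D(x,y)$.
\end{proof}

The next lemma is a form of Sidki's structure theorem~\cite{sidki2000}.

\begin{lemma}\label{lem:structure}
  For every finite $T \subset G$ there is an $N$ such that all $t_{|v}$ with
  $t \in T$ and $v \in X^N$ are basic over the alphabet $X^N$.
\end{lemma}
\begin{proof}
  We first make an observation. Suppose that $h \in G$ and $h_{|u} = h$ for a
  nonempty word $u$.
  \begin{equation}\label{eq:offray}
    \text{If $w$ is not a prefix of $u^\infty = uuu\cdots$, then $h_{|w}$ is finitary.}
  \end{equation}
  Indeed, the words $u^jw$, $j \geq 0$, leave $u^\infty$ at different positions,
  so none is a prefix of another. The section of $h$ at each of them is
  $h_{|w}$. If $h_{|w}$ were not finitary, each of these words would contribute
  to $\alpha_n(h)$ for all large $n$, and $h$ would have unbounded activity.

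  Now enlarge $T$ so that it is closed under taking sections, and put
  $m = \card{T}$ and $N = m!$. Let $t \in T$ and $v \in X^N$. Two of the
  sections of $t$ at the prefixes of $v$ of lengths $0,\dots,m$ coincide. So
  $v = v_0uw$, where $1 \leq \card{u} \leq m$ and $h = t_{|v_0}$ satisfies
  $h_{|u} = h$. Put $g = t_{|v} = h_{|w}$.

  If $t$ is finitary, then $h = h_{|u^j} = \Id$ for large $j$, so $g = \Id$. As
  $v$ was arbitrary, all finitary elements of $T$ lie in $P_N$.

  In general, if $w$ is not a prefix of $u^\infty$, then $g \in P_N$
  by~\eqref{eq:offray}. If it is a prefix, then $u^{N/\card{u}}w = wx$ for some
  $x \in X^N$, and so $g_{|x} = g$. For every other $z \in X^N$ the word $wz$ is
  not a prefix of $u^\infty$, so $g_{|z} \in P_N$ by~\eqref{eq:offray}. In both
  cases $g$ is basic over $X^N$.
\end{proof}

\section{Almost invariant vectors}
\subsection{Background}
The group $G$ acts on the real Hilbert space $\ell^2(G)$ by
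$(g\xi)(h) = \xi(g^{-1}h)$. We use two standard facts about a finite set
$S \subset G$; see~\cite[Appendix~G]{BHV}.

\begin{lemma}[F\o lner, Reiter]\label{lem:reiter}
  \leavevmode
  \begin{enumerate}
    \item If $S$ lies in an amenable subgroup $H$ and $\varepsilon > 0$, then
      there is a nonempty finite set $\Phi \subset H$ with
      $\card{\Phi \cap s^{-1}\Phi} \geq (1-\varepsilon)\card{\Phi}$ for all
      $s \in S$. Its normalized characteristic function is a nonnegative unit
      vector $\xi$ with $\norm{s\xi - \xi}^2 \leq 2\varepsilon$.
    \item If for every $\varepsilon > 0$ there is a unit vector
      $\xi \in \ell^2(G)$ with $\norm{s\xi - \xi} \leq \varepsilon$ for all
      $s \in S$, then $\langle S \rangle$ is amenable. \qedcited
  \end{enumerate}
\end{lemma}
The second fact is usually stated for $\ell^2(\langle S \rangle)$. To pass to
that space, replace $\xi$ by $h \mapsto (\sum_r \xi(hr)^2)^{1/2}$, where $r$
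runs over representatives of the cosets $\langle S \rangle r$.

\subsection{Products over a level}
\begin{lemma}\label{lem:product}
  Let $P$ be amenable, $S \subset G$ finite, $n \geq 1$ and
  $0 < \varepsilon < 1$. Suppose that $(\xi_v)_{v \in X^n}$ are nonnegative unit
  vectors in $\ell^2(G)$ such that
  \[
    \sum_{v \in X^n} \norm{s_{|v}\xi_v - \xi_{s(v)}}^2 \leq \varepsilon
    \qquad \text{for all } s \in S.
  \]
  Then there is a unit vector $\Xi \in \ell^2(G)$ with
  $\norm{s\Xi - \Xi}^2 \leq 2\varepsilon$ for all $s \in S$.
\end{lemma}
\begin{proof}
  Since $P_n$ is amenable, there is a nonempty finite set $\Phi \subset P_n$
  such that for each $s \in S$ the set
  $\Phi_s = \{q \in \Phi : \rho_n(s)q \in \Phi\}$ has at least
  $(1-\varepsilon/2)\card{\Phi}$ elements. The set
  \[
    W = \{v \in X^n : s_{|q(v)} \neq \Id \text{ for some } s \in S,\ q \in \Phi\}
  \]
  is finite. Let $\Omega$ be the set of $h \in G$ such that $\rho_n(h) \in \Phi$
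  and $h_{|v} = \Id$ for all $v \in X^n \setminus W$. The
  isomorphism~\eqref{eq:wreath} identifies $\Omega$ with $G^W \times \Phi$. So
  \[
    \Xi(h) = \card{\Phi}^{-1/2} \prod_{v \in W} \xi_{h(v)}(h_{|v})
    \quad \text{for } h \in \Omega, \qquad \Xi(h) = 0 \quad \text{otherwise},
  \]
  defines a unit vector.

  Let $s \in S$, $h \in \Omega$ and $q = \rho_n(h)$. Then
  $(sh)_{|v} = s_{|q(v)}h_{|v}$, which is trivial for $v \in X^n \setminus W$.
  Hence $sh \in \Omega$ if and only if $q \in \Phi_s$. Summing over the
  coordinates $h_{|v}$ one at a time, we get
  \[
    \langle s\Xi, \Xi \rangle = \sum_{h \in \Omega} \Xi(h)\Xi(sh)
    = \frac{1}{\card{\Phi}} \sum_{q \in \Phi_s} \prod_{v \in W}
      \bigl\langle s_{|q(v)}\xi_{q(v)}, \xi_{s(q(v))} \bigr\rangle.
  \]
  The factor at $v$ is nonnegative and equals $1 - a_v$, where
  $a_v = \frac12\lVert s_{|q(v)}\xi_{q(v)} - \xi_{s(q(v))}\rVert^2$. Each product
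  is therefore at least $1 - \sum_{v \in W} a_v \geq 1 - \varepsilon/2$. Thus
  $\langle s\Xi, \Xi\rangle \geq (1-\varepsilon/2)^2 \geq 1 - \varepsilon$, which
  is the claim.
\end{proof}

\begin{remark}
  This lemma is the reason that recurrence is not needed. In~\cite{JNS},
  recurrence is used to cut a product off outside a finite set at small cost.
  Here the cut-off is free, because the finite set $q(W)$ moves together with
  $q \in \Phi$.
\end{remark}

\section{Amenability of groups generated by bounded activity automata}
We recall the statement to be proved.
\setcounter{theorem}{0}
\begin{theorem}
  Let $X$ be a nonempty set and let $P$ be an amenable subgroup of $\Sym(X)$.
  Then $\autBfs(X^*;P)$ is amenable.
\end{theorem}
\begin{proof}
  It suffices to show that every finite set $T \subset G$ generates an amenable
  group. Take $N$ from Lemma~\ref{lem:structure}, and let
  $S = \{t_{|v} : t \in T,\ v \in X^N\}$. This is a finite set of basic
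  automorphisms over $X^N$. Lemma~\ref{lem:basic} below, applied to $X^N$ and
  $P_N$, shows that $\langle S \rangle$ is amenable. By~\eqref{eq:wreath}, the
  group $\langle T \rangle$ embeds in the amenable group
  $\langle S \rangle \wr_{X^N} P_N$.
\end{proof}

\begin{lemma}\label{lem:basic}
  If $P$ is amenable, then every finite set $S \subset G$ of basic automorphisms
  generates an amenable group.
\end{lemma}
\begin{proof}
  We may assume that $P$ is transitive. Indeed, the finitely supported
  permutations form a locally finite normal subgroup of $\Sym(X)$, so adjoining
  them keeps $P$ amenable.

  Let $K \geq 1$ bound the activity of all elements of $S$ on all levels. Choose
  a finite set $Y \subset X$ such that each element of $S \setminus P$ lies in
  some $D(x,y)$ with $x,y \in Y$. Fix a letter $o$, and choose $c_x \in D(o,x)$
  for each $x \in Y$. By Lemma~\ref{lem:directed}, the group $D(o,o)$ is
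  amenable and contains $c_y^{-1}D(x,y)c_x$.

  Let $n \geq 2$. Applying Lemma~\ref{lem:reiter}(1) to $P$ and to $D(o,o)$, we
  find nonnegative unit vectors $\xi, \eta \in \ell^2(G)$ such that
  \begin{align}
    \norm{a\xi - \xi} &\leq 1/n
      && \text{for all rooted sections $a$ of elements of $S$,} \label{eq:xi}\\
    \norm{sc_x\eta - c_y\eta} &\leq 1/n
      && \text{for all $x,y \in Y$ and $s \in S \cap D(x,y)$.} \label{eq:eta}
  \end{align}
  For a nonempty word $u$, put $\theta(u) = c_x\eta$ if $u$ is a power of a
  letter $x \in Y$, and $\theta(u) = \xi$ otherwise. For $v \in X^n$, average
  $\theta$ over the suffixes of $v$:
  \[
    \zeta_v = \frac1n \sum_{k=1}^n \theta(\text{suffix of $v$ of length $k$}).
  \]
  Fix $s \in S$ and consider the errors
  $e(v) = \norm{s_{|v}\zeta_v - \zeta_{s(v)}}$ for $v \in X^n$.

  \smallskip
  \emph{Every error is at most $5/n$.}
  If $s$ is rooted, then $s_{|v} = \Id$, and $v$ and $s(v)$ have the same proper
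  suffixes. So $e(v) \leq 2/n$. Otherwise $s \in D(x,y)$ with $x,y \in Y$, and
  \eqref{eq:directed} leaves three cases. Below, $z$ and $t$ are letters with
  $z \neq x$, so that $s(z) \neq y$.
  \begin{itemize}
    \item $v = x^n$. Then $s_{|v} = s$, $\zeta_v = c_x\eta$ and
      $\zeta_{s(v)} = c_y\eta$. So $e(v) \leq 1/n$ by~\eqref{eq:eta}.
    \item $v = x^{n-1}z$. Then $s_{|v}$ is rooted and $s(v) = y^{n-1}s(z)$. In
      both words, no suffix of length at least $2$ is a power of a letter. So
      $\zeta_v$ and $\zeta_{s(v)}$ are within $2/n$ of $\xi$, and
      $e(v) \leq 5/n$ by~\eqref{eq:xi}.
    \item $v = x^jztw$ with $j \geq 0$ and $w \in X^*$. Then $s_{|v} = \Id$ and
      $s(v) = y^js(z)s_{|z}(t)w$. The suffixes of length at most $\card{w}$
      agree. Those of length at least $\card{w}+3$ contain $xz$ and $ys(z)$
      respectively, so $\theta$ takes the value $\xi$ on both. The two averages
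      differ in at most two terms, and $e(v) \leq 4/n$.
  \end{itemize}

  \emph{At most $K(2n\card{Y}+1)$ errors are nonzero.}
  There are at most $K$ words $v \in X^n$ with $s_{|v} \neq \Id$. For any other
  $v$ with $e(v) \neq 0$, we can write $v = v'u$ with $u$ nonempty and
  $\theta(u) \neq \theta(s_{|v'}(u))$. Then $s_{|v'} \neq \Id$, and one of $u$
  and $s_{|v'}(u)$ is a power of a letter in $Y$. This leaves $n$ choices for
  the length of $u$, then at most $K$ choices for $v'$, and then at most
  $2\card{Y}$ choices for $u$.

  \smallskip
  It remains to normalize. Each $\zeta_v$ is a convex combination of at most two
  nonnegative unit vectors, so $\norm{\zeta_v}^2 \geq 1/2$. Put
  $\xi_v = \zeta_v/\norm{\zeta_v}$. Any two nonzero vectors $f, f'$ satisfy
  \[
    \norm{f}\norm{f'}\norm{\frac{f}{\norm{f}} - \frac{f'}{\norm{f'}}}^2
    = 2\norm{f}\norm{f'} - 2\langle f,f' \rangle \leq \norm{f-f'}^2.
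  \]
  Hence, for all $s \in S$,
  \[
    \sum_{v \in X^n} \norm{s_{|v}\xi_v - \xi_{s(v)}}^2
    \leq 2\sum_{v \in X^n} e(v)^2
    \leq \frac{50K(2n\card{Y}+1)}{n^2}.
  \]
  Since $K$ and $Y$ do not depend on $n$, this bound tends to $0$ as
  $n \to \infty$. By Lemma~\ref{lem:product} and Lemma~\ref{lem:reiter}(2), the
  group $\langle S \rangle$ is amenable.
\end{proof}

\section{Outlook}
Since $P$ is a subgroup of $\autBfs(X^*;P)$, the converse of
Theorem~\ref{thm:intro} holds as well. The finite state condition cannot be
dropped. To see this, let $P$ be the group of finitely supported permutations
of $X = \N$. For any sequence $(p_j)_{j \geq 0}$ in $P$, the automorphism that
maps $0^j1w$ to $0^j1p_j(w)$ and fixes all other words has activity at most $2$.
These automorphisms form a copy of $\prod_j P$, which contains a nonabelian
free group because free groups are residually finite.

In~\cite{Reinkeentire}, Reinke uses his criterion to show that a
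post-singularly finite entire function with amenable monodromy group has
amenable iterated monodromy group. With Theorem~\ref{thm:intro}, this
application no longer requires checking that the monodromy action is recurrent.

Over finite alphabets, amenability is also known for automata of linear and of
quadratic activity~\cite{AAV,AAV2}. Lemma~\ref{lem:product} uses only that the
activity on one level is finite, so it remains available for such automata on
infinite alphabets. We leave open whether suitable vectors $\xi_v$ exist in
that setting.

\begin{thebibliography}{99}

\bibitem{AAV}
G.~Amir, O.~Angel, and B.~Vir\'ag,
\emph{Amenability of linear-activity automaton groups},
J. Eur. Math. Soc. \textbf{15} (2013), 705--730.

\bibitem{AAV2}
G.~Amir, O.~Angel, and B.~Vir\'ag,
\emph{Amenability of quadratic automaton groups},
Groups Geom. Dyn. \textbf{19} (2025), 169--185.

\bibitem{BKN}
L.~Bartholdi, V.~A. Kaimanovich, and V.~V. Nekrashevych,
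\emph{On amenability of automata groups},
Duke Math. J. \textbf{154} (2010), 575--598.

\bibitem{BV}
L.~Bartholdi and B.~Vir\'ag,
\emph{Amenability via random walks},
Duke Math. J. \textbf{130} (2005), 39--56.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette,
\emph{Kazhdan's property (T)},
Cambridge University Press, 2008.

\bibitem{Bondarenko}
I.~Bondarenko,
\emph{Groups generated by bounded automata and their Schreier graphs},
Ph.D. thesis, Texas A\&M University, 2007.

\bibitem{Brieussel}
J.~Brieussel,
\emph{F\o lner sets of alternate directed groups},
arXiv:1207.2820.

\bibitem{JMMS}
K.~Juschenko, N.~Matte~Bon, N.~Monod, and M.~de~la Salle,
\emph{Extensive amenability and an application to interval exchanges},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 195--219.

\bibitem{JM}
K.~Juschenko and N.~Monod,
\emph{Cantor systems, piecewise translations and simple amenable groups},
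Ann. of Math. (2) \textbf{178} (2013), 775--787.

\bibitem{JNS}
K.~Juschenko, V.~Nekrashevych, and M.~de~la Salle,
\emph{Extensions of amenable groups by recurrent groupoids},
Invent. Math. \textbf{206} (2016), 837--867.

\bibitem{Reinke}
B.~Reinke,
\emph{Amenability of bounded automata groups on infinite alphabets},
arXiv:2004.05029.

\bibitem{Reinkeentire}
B.~Reinke,
\emph{Iterated monodromy groups of entire maps and dendroid automata},
arXiv:2210.10385.

\bibitem{SZ}
L.~Saloff-Coste and T.~Zheng,
\emph{Isoperimetric profiles and random walks on some permutation wreath products},
arXiv:1510.08830.

\bibitem{sidki2000}
S.~Sidki,
\emph{Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity},
J. Math. Sci. (New York) \textbf{100} (2000), 1925--1943.

\end{thebibliography}

\end{document}
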